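\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{thm}{section}

\newcommand{\totl}[1]{\lceil #1\rceil}
\newcommand{\ex}{\mathbf}
\newcommand{\e}[1]{\mathfrak t^{#1}}
\newcommand{\rh}{{}^{r}H}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\expl}{Expl}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title[Lagrangian Gromov--Witten cycles]{A short proof that Gromov--Witten cycles of log Calabi--Yau 3-folds are lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Parker proved that the virtual fundamental class of curves in a log Calabi--Yau 3-fold pushes forward to a canonical holomorphic lagrangian cycle with rational coefficients. We give a shorter proof of the full statement, for exploded manifolds and refined cohomology. The residue theorem on one nodal curve bounds the dimension of the image of the evaluation map in each boundary stratum, and a Poincar\'e lemma for refined forms turns these bounds into the theorem.
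\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem of Parker, \cite[Theorem 5.11]{P}. The precise statement is Theorem \ref{main}.

\begin{thm}
For curves in a log Calabi--Yau 3-fold, the pushforward of the virtual fundamental class under evaluation is represented by a unique rational lagrangian cycle lying in the image of the evaluation map. This holds in the refined cohomology of every neighbourhood of that image, within every refinement of the evaluation space.
\end{thm}

The proof is a dimension count. For curves with $m$ ends, the evaluation space has complex dimension $2m$, and the virtual class has real dimension $2m$. After one subdivision, the image $Z$ of the moduli stack meets each boundary stratum of codimension $r$ in real dimension at most $2m-2r$. Along such a stratum, the cohomology sheaves of refined forms vanish in degrees $2r$ and above. So the boundary contributes nothing in degree $2m$, and a class near $Z$ is determined by its integrals over the lagrangian components of $Z$. Integration over the virtual class must therefore be a linear combination of these integrals.

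In Section \ref{isotropic section}, we prove the dimension bound for any finite union of isotropic images of log schemes with constant ghost sheaf. In Section \ref{cohomology section}, we prove the Poincar\'e lemma and carry out the dimension count. Curves appear only in Section \ref{GW section}, where we apply the residue theorem and deduce Theorem \ref{main}.

From \cite{P} we take only definitions. The general foundations of exploded and logarithmic Gromov--Witten theory, on which \cite{P} also rests, are quoted as (D1)--(D3), (L) and (V1)--(V3). The Calabi--Yau condition enters these only through the value of the virtual dimension.

\subsection{Earlier work}

The statement, the symplectic form on the evaluation space, and the plan of combining isotropy with a computation of top homology are all due to Parker. Our argument is shorter than his in four places.

\begin{enumerate}
\item In \cite{P}, all curves are placed in one proper explodable family. This uses a proper cover of the moduli stack by a scheme, logarithmic resolution of singularities, and a comparison of fs and exploded fibre products; \cite[Propositions 4.4, 5.7, 5.8 and Lemma 4.5]{P}. We only stratify the moduli stack, as our pieces need not be proper.
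\item Isotropy is proved in \cite[Section 5.1]{P} by integrating refined forms along families of exploded curves. We use the classical residue theorem on a single curve.
\item In \cite[Lemma 4.20 and Theorem 5.11]{P}, cohomology near an isotropic set is handled with neighbourhood retractions, a de Rham theorem, and invariance of cohomology in families of refinements. We use one local homotopy, which treats all refinements together.
\item Rationality follows from Sard's theorem, so we need no virtual class transverse to a prescribed submanifold.
\end{enumerate}

Several of our ingredients are adapted from older ideas. For smooth curves meeting a smooth anticanonical divisor, isotropy was observed by Thomas, \cite[Theorem 1.6.1]{Thomas}. Lemma \ref{residue} is a logarithmic version of the proof written out by Iliev and Manivel, \cite[Lemma 1]{IM}; see also \cite{AGG}. The subdivision in Lemma \ref{subdivision} is the device behind tropical compactification and combinatorial flattening, \cite{Tevelev,MR}. Parker uses it too, with the same torus equivariance, in \cite[Section 4.1]{P}. Proposition \ref{top} is a counterpart of \cite[Lemma 4.20]{P}, which concerns cohomology with supports. Passing to a limit over shrinking neighbourhoods of a moduli space is familiar from McDuff and Wehrheim, \cite{MW}.

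\section{Isotropic subsets of exploded manifolds}\label{isotropic section}

We follow the notation of \cite{iec}. An exploded manifold $\ex B$ carries the topology pulled back from its smooth part $\totl{\ex B}$. The points over a point $a$ of its tropical part form a smooth manifold $\ex B|_a$, which has the same tangent spaces as $\ex B$. Subdividing the tropical part gives a refinement $\ex B'\to\ex B$. This is a proper bijection inducing isomorphisms of tangent spaces, and its pullback along any map is again a refinement; \cite[Section 10]{iec}. We identify the points of $\ex B'$ with those of $\ex B$.

\begin{defn}[full subset]
A subset of $\ex B$ is full if it is a union of fibres of $\ex B\to\totl{\ex B}$. For $U\subset \ex B$, let $U^\flat$ be the largest full subset of $U$.
\end{defn}

Closed subsets are full, and a full subset stays full in every refinement.

\begin{lemma}\label{tube}
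If $U\subset\ex B$ is open in a refinement $\ex B'$, then $U^\flat$ is open in $\ex B$.
\end{lemma}

\begin{proof}
The complement of $\totl{U^\flat}$ is the image of the closed set $\totl{\ex B'\setminus U}$ under the proper map $\totl{\ex B'}\to\totl{\ex B}$.
\end{proof}

A smooth log scheme will mean a smooth complex variety with a simple normal crossing boundary. In this section and the next, $E$ is a compact smooth log scheme of dimension $2m$, and $\omega$ is a logarithmic holomorphic symplectic form on $E$. Write $E^\circ$ for the interior, and $E^{(r)}$ for the closed set of points lying on at least $r$ boundary components. A \emph{modification} $E'\to E$ is the logarithmic modification given by a unimodular subdivision of the cone complex of $E$. So $E'$ is a smooth log scheme, and $\expl E'$ is a refinement of $\expl E$.

\begin{defn}[isotropic subset, lagrangian subvariety]\label{lagrangian}
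A subset of $\expl E$ is isotropic if $g^*\omega=0$ for each map $g$ of exploded manifolds with image in that subset. An isotropic subset $\ex V$ is a lagrangian subvariety if it is the image of $\expl g$ for a proper, generically injective morphism $g:Y\to E$, where $Y$ is a connected smooth log scheme of dimension $m$. We then set $\int_{\ex V}\theta:=\int_{\expl Y}(\expl g)^*\theta$. The free abelian group on the lagrangian subvarieties is $\Lag(\expl E)$.
\end{defn}

These are the notions of \cite[Definitions 4.3 and 4.13]{P}. They are unaffected by a modification of $E$, because we can pull the subdivision back to $Y$ and subdivide further until it is unimodular.

\subsection{Cells and subdivisions}

\begin{defn}[cell]
A cell is a fine and saturated (fs) log scheme $S$ whose underlying scheme is a smooth connected variety, and whose ghost sheaf $M_S/\mathcal O_S^*$ is constant.
\end{defn}

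The explosion of a cell is a product. Let $Q$ be the stalk of the ghost sheaf, let $T_S$ be the torus $\Hom(Q,\mathbb C^*)$, and let $\sigma_S$ be the interior of the cone $\Hom(Q,[0,\infty))$. Let $P_S\to S$ be the $T_S$--torsor whose fibre at $s$ consists of the homomorphisms $M_{S,s}\to\mathbb C^*$ extending evaluation of units at $s$. A point of $\expl S$ is a homomorphism from some $M_{S,s}$ to $\mathbb C^*\e{[0,\infty)}$. Separating its coefficient from its exponent gives
\[\expl S=P_S\times\sigma_S\ .\]
Logarithmic forms on $S$ are the $T_S$--invariant forms on the smooth variety $P_S$. A morphism of cells explodes to the product of an equivariant algebraic map with the corresponding linear map of cones.

\begin{example}\label{strata}
The open strata of $E$ are cells, indexed by the relatively open cones $\tau$ of its cone complex. So $\expl E=\coprod_\tau P_\tau\times\tau$, and $\omega$ is a symplectic form on each $2m$--dimensional variety $P_\tau$.

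For a relatively open rational cone $\rho\subset\tau$, let $T(\rho)$ be the subtorus whose cocharacters are the lattice points in the linear span of $\rho$. It acts freely on $P_\tau$. If $\rho$ is a cone of a modification $E'$, the corresponding open stratum of $E'$ is $P_\tau/T(\rho)$, and has codimension $\dim\rho$. The smooth part map over this stratum is the projection
\[P_\tau\times\rho\longrightarrow P_\tau/T(\rho)\ .\]
\end{example}

\begin{lemma}\label{subdivision}
Let $g_\alpha:S_\alpha\to E$ be finitely many morphisms from cells with $g_\alpha^*\omega=0$, and let $\ex Z$ be the union of the images of the maps $\expl g_\alpha$. Then $\ex Z$ is isotropic. After replacing $E$ by a modification, $\ex Z$ is full, and $Z:=\totl{\ex Z}$ is a constructible subset of $E$ satisfying
\begin{equation}\label{bound}
\dim_{\mathbb C}\big(Z\cap E^{(r)}\big)\leq m-r\qquad\text{for all }r\geq 0\ .
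\end{equation}
\end{lemma}

\begin{proof}
As its ghost sheaf is constant, $S_\alpha$ maps to a single open stratum of $E$. So the image of $\expl g_\alpha$ is a product $W_\alpha\times\rho_\alpha\subset P_\tau\times\tau$, where $W_\alpha$ is constructible and $\rho_\alpha$ is a relatively open rational cone. By equivariance, $W_\alpha$ is invariant under the image of $T_{S_\alpha}$, which is $T(\rho_\alpha)$.

Choose a unimodular subdivision in which every $\rho_\alpha$ is a union of relatively open cones; \cite[Chapters I and II]{KKMS}. For a cone $\rho\subset\tau$ of this subdivision,
\[\ex Z\cap(P_\tau\times\rho)=W_\rho\times\rho\ ,\qquad\text{where}\quad W_\rho:=\bigcup_{\rho_\alpha\supset\rho}W_\alpha\ .\]
The set $W_\rho$ is $T(\rho)$--invariant. By Example \ref{strata}, $\ex Z$ is therefore full, and $Z$ meets the stratum of $\rho$ in the constructible set $W_\rho/T(\rho)$.

Partition $W_\rho$ into finitely many smooth, locally closed subvarieties. Each piece is dominated by a smooth, locally closed subvariety of some $P_{S_\alpha}$, on which the pullback of $\omega$ is zero. By generic smoothness, $\omega$ vanishes on each piece. Hence $\dim W_\rho\leq m$, and $\dim W_\rho/T(\rho)\leq m-\dim\rho$. This proves (\ref{bound}).

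Finally, consider a smooth map from a manifold to $P_\tau$ with image in $W_\rho$. Near each point of a dense open set it takes values in a single piece, so it pulls $\omega$ back to zero. Given a map from an exploded manifold $\ex Y$ into $\ex Z$, apply this to each manifold $\ex Y|_a$. We conclude that $\ex Z$ is isotropic.
\end{proof}

\begin{lemma}\label{components}
Let $Z\subset E$ be a closed algebraic subset satisfying (\ref{bound}), whose inverse image $\ex Z\subset\expl E$ is isotropic. Let $V_1,\dotsc,V_n$ be the $m$--dimensional irreducible components of $Z$. Then $\ex Z$ contains exactly $n$ lagrangian subvarieties $\ex V_1,\dotsc,\ex V_n$, with $\totl{\ex V_i}=V_i$.
\end{lemma}

\begin{proof}
By (\ref{bound}), $V_i$ meets $E^\circ$. Take a resolution $Y\to V_i$ in which the inverse image of the boundary is a simple normal crossing divisor; \cite{Hironaka}. The image of $\expl Y$ lies in $\ex Z$, so it is a lagrangian subvariety $\ex V_i$.

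Let $\ex V\subset\ex Z$ be any lagrangian subvariety. Its smooth part is irreducible of dimension $m$, so equals some $V_i$. Apply Lemma \ref{subdivision} to the open strata of the log schemes parametrising $\ex V$ and $\ex V_i$, obtaining a modification $E'$ in which both sets are full. The interior of a smooth log scheme is dense in all its modifications, so in $E'$ the smooth part of either set is the closure of $V_i\cap E^\circ$. Therefore $\ex V=\ex V_i$.
\end{proof}

\section{Refined cohomology in the middle degree}\label{cohomology section}

The complex $\Omega^*(\ex B)$ of \cite{dre} consists of the $C^{\infty,\underline 1}$ forms which vanish on integral vectors, and on vectors tangent to maps from $\ex T^1_{(0,\infty)}$. A form is \emph{refined} if, locally on $\ex B$, it lies in $\Omega^*$ after pullback by a complete, surjective, equidimensional submersion; \cite[Definition 9.1]{dre}. The cohomology of refined forms is $\rh^*$. We need three facts, for open subsets of complete exploded manifolds.

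\begin{itemize}
\item[(D1)] Refined forms are a sheaf of differential graded algebras, preserved by pullback. On a smooth manifold, they are the smooth forms. See \cite[Section 9]{dre}.
\item[(D2)] An oriented submersion $\pi$ induces a chain map $\pi_!$ on completely supported refined forms, characterised by $\int\alpha\wedge\pi_!\beta=\int\pi^*\alpha\wedge\beta$; \cite[Theorem 9.2]{dre}. For the map to a point, this is Stokes' theorem. For a refinement map, together with a partition of unity, it shows that refining $\ex B$ does not change its refined forms.
\item[(D3)] Within a compact set, a refined form of top degree is nonzero over only finitely many points of the tropical part. Indeed, complete maps are proper, and in a coordinate chart a top-degree form in $\Omega^*$ vanishes except over the finitely many vertices; \cite[Section 3]{dre}.
\end{itemize}

\subsection{A Poincar\'e lemma}

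Closed refined forms need not be locally exact. For example, blowing up a corner of a surface gives a refinement, and the Thom form of the exceptional curve is not exact near that corner. In high degrees, however, the usual proof by scaling works, provided that we allow an infinitesimal scale factor.

\begin{lemma}\label{poincare}
Suppose that $x\in E$ lies on exactly $r$ boundary components, and that $q\geq\max(1,2r)$. Every closed refined $q$--form $\theta$ defined over a neighbourhood of $x$ is exact over a smaller neighbourhood.
\end{lemma}

\begin{proof}
Choose coordinates $(z,y)\in\mathbb C^r\times\mathbb C^{2m-r}$ centred at $x$, with boundary $z_1\dotsb z_r=0$. Use the same letters for the coordinates on the explosion. Let
\[\ex D:=\{w\in\mathbb C^*\e{[0,\infty)}:|\totl w|<2\}\]
be an exploded disc. Choose a smooth map $\psi:\ex D\to\ex D$ which is the identity outside the ordinary disc $|w-1|<\frac12$, and is constantly $1$ on the disc $|w-1|<\frac14$. If $\ex O$ is the explosion of a small polydisc around $x$, then
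\[h(w,z,y):=\big(\psi(w)z,\ \totl{\psi(w)}y\big)\]
maps $\ex D\times\ex O$ into the domain of $\theta$.

Suppose that $w$ has tropical part $a>0$. Then $h(w,\cdot)$ factors through the exploded submanifold $\{y=0\}$, which has real dimension $2r$. Its image lies over $x$, in the region where every $z_i$ has tropical part at least $a$. If $q>2r$, the restriction of $\theta$ to $\{y=0\}$ is zero. If $q=2r>0$, this restriction vanishes on the region just described once $a$ is large, by (D3). In either case, we can fix $a>0$ such that
\begin{equation}\label{far}
h(w,\cdot)^*\theta=0\qquad\text{for all }w\in\ex D|_a\ .
\end{equation}

On the refinement of $\ex D$ with a new vertex at $a$, choose a smooth function $b$ of $|w|$ which is $1$ for $2\e a\leq|w|\leq\frac12$, and is $0$ for $|w|\leq\e a$ and for $|w|\geq1$. As $d\arg w$ vanishes on integral vectors and $b$ vanishes over the infinite edge, $\kappa:=-\frac b{2\pi}\,d\arg w$ is a completely supported refined form on $\ex D$. We have
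\[d\kappa=\phi_0+\phi_a\ ,\]
where $\phi_0$ and $\phi_a$ are compactly supported $2$--forms on the surfaces $\ex D|_0$ and $\ex D|_a$, and $\int\phi_0=1$. By adding to $\kappa$ a compactly supported $1$--form on the punctured disc $\ex D|_0$, we can arrange that $\phi_0$ is supported in $|w-1|<\frac14$.

Let $\pi:\ex D\times\ex O\to\ex O$ be the projection. Then $h=\pi$ near the support of $\phi_0$, while $h^*\theta\wedge\phi_a=0$ by (\ref{far}). So
\[d(h^*\theta\wedge\kappa)=(-1)^q\,\pi^*\theta\wedge\phi_0\ .\]
Let $\chi$ be a compactly supported smooth function on the polydisc which is $1$ near $x$. By (D2), we have $\theta=(-1)^q\,d\pi_!(\chi\, h^*\theta\wedge\kappa)$ over a neighbourhood of $x$.
\end{proof}

\subsection{The dimension count}

For a compact subset $K\subset E$, define
\[\rh^*(K):=\varinjlim_{O\supset K}\rh^*(\expl O)\ ,\]
where $O$ runs over the open neighbourhoods of $K$ in $E$.

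\begin{prop}\label{top}
In the situation of Lemma \ref{components}, the map
\[\rh^{2m}(Z)\longrightarrow\mathbb R^n\ ,\qquad\theta\mapsto\Big(\int_{\ex V_1}\theta,\dotsc,\int_{\ex V_n}\theta\Big)\]
is an isomorphism.
\end{prop}

\begin{proof}
The map is well defined by Stokes' theorem. Let $B\subset Z$ be the union of $Z\cap E^{(1)}$, the singular locus of $Z$, and the components of dimension less than $m$. Then $\dim_{\mathbb C} B<m$, and $Z\setminus B$ is the disjoint union of the $n$ connected complex manifolds $V_i\setminus B$.

For surjectivity, let $\Delta\subset\mathbb C^m$ be an open ball. For each $i$, choose a closed coordinate box $\bar\Delta\times\bar\Delta\subset E^\circ$ meeting $Z$ in $\bar\Delta\times0\subset V_i\setminus B$. Given a compactly supported $2m$--form $\phi$ on $\Delta$, pull it back from the first factor and extend by zero. This gives a closed smooth form $\theta_{i,\phi}$ on the neighbourhood $O_i:=E\setminus(\bar\Delta\times\partial\Delta)$ of $Z$, and
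\begin{equation}\label{dual}
\int_{\ex V_j}\theta_{i,\phi}=\delta_{ij}\int_\Delta\phi\ .
\end{equation}

It remains to show that $\dim\rh^{2m}(Z)\leq n$. We use standard sheaf theory; \cite[Chapters II and III]{KS}. Let $\mathcal A^*$ be the complex of sheaves on $E$ whose sections over $O$ are the refined forms on $\expl O$, and let $\mathcal H^q$ be its cohomology sheaves. Each $\mathcal A^q$ is a module over the smooth functions on $E$, and hence is soft. For compact $K$, the complex $\Gamma(K,\mathcal A^*|_K)$ has cohomology $\rh^*(K)$. In particular, there is a spectral sequence
\[H^p(B,\mathcal H^q|_B)\Longrightarrow\rh^{p+q}(B)\ .\]

Consider the terms with $p+q=2m$. The term with $q=0$ vanishes because $\dim_{\mathbb R}B<2m$. For $q>0$, let $r$ be the least integer with $2r>q$. By Lemma \ref{poincare}, $\mathcal H^q|_B$ is supported on $B\cap E^{(r)}$. By (\ref{bound}), this compact algebraic set has real dimension at most $2m-2r<p$, so these terms vanish too. Therefore $\rh^{2m}(B)=0$.

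On $Z\setminus B\subset E^\circ$, the complex $\mathcal A^*$ is a resolution of $\mathbb R$. Restriction from $Z$ to $B$ therefore gives an exact sequence
\[\mathbb R^n=H^{2m}_c(Z\setminus B;\mathbb R)\longrightarrow\rh^{2m}(Z)\longrightarrow\rh^{2m}(B)=0\ ,\]
which completes the proof.
\end{proof}

\section{Curves in log Calabi--Yau 3-folds}\label{GW section}

Let $\ex X$ be an exploded Calabi--Yau 3-fold, some refinement of which is the explosion of a projective log Calabi--Yau 3-fold. Fix a genus, a homology class, and contact data given by nonzero integral vectors $\nu(1),\dotsc,\nu(m)$. Write $\mathcal M$ for the moduli stack of connected stable holomorphic curves in $\ex X$ with these data and $m$ labelled ends. Evaluation at the ends gives
\[ev:\mathcal M\longrightarrow\ex E:=\prod_{k=1}^m\ex X_{\nu(k)}\ ,\qquad\ex Z:=ev(\mathcal M)\ .\]

\subsection{The evaluation map and the residue theorem}

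We recall $\ex E$ and its symplectic form, from \cite[Section 3]{gfgw} and \cite[Section 5.1]{P}, in a convenient model. After a further subdivision, our refinement of $\ex X$ is $\expl(X,D)$, where $X$ is smooth and projective, $D$ has simple normal crossings, and $\nu(k)$ prescribes contact of order $d_k>0$ with a single component $D_k$ of $D$. The $D_k$ need not be distinct. We record the homology class in $H_2(X)$; together with the contact data, this determines the class in every further modification.

Let $\Omega$ be the nowhere vanishing logarithmic $3$--form on $(X,D)$, and give $D_k$ the boundary cut out by the other components of $D$. Then $\ex E$ is refined by the explosion of
\[E:=\prod_kD_k\ ,\qquad\text{with symplectic form}\qquad\omega:=\sum_kd_k\,\mathrm{pr}_k^*\Res_{D_k}\Omega\ .\]
Near a point of $D_k$, take coordinates $z,y_1,y_2$ with $D_k=\{z=0\}$, such that each $y_j$ is either a unit or the equation of another component of $D$, and every other component through the point arises this way. Then
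\begin{equation}\label{local}
\Omega=u\,\frac{dz}z\wedge\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}\ ,\qquad\Res_{D_k}\Omega=u|_{D_k}\,\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}
\end{equation}
for a unit $u$. The exploded functions $y_1$ and $y_2$ are constant far out along the $k$th end of a curve. Their values are the coordinates of the $k$th component $ev_k$ of $ev$.

The set $\ex Z$ can be computed using curves in $\expl(X,D)$. Indeed, a stable curve in $\ex X$ pulls back to a stable curve in this refinement by subdividing its edges, \cite[Lemma 10.7]{iec}. Conversely, a stable curve in the refinement can be composed with the map to $\ex X$ and stabilised, \cite[Lemma 4.8]{evc}. Neither operation affects the discrete data, or the map far out along the ends. For curves in $\expl(X,D)$, we use the following fact.

\begin{itemize}
\item[(L)] The basic stable log maps to $(X,D)$ with our discrete data form a Deligne--Mumford stack $\mathcal M^{\log}$ of finite type with an fs log structure; \cite[Corollaries 2.6, 2.8 and 4.2]{GS}. The stable holomorphic curves in $\expl(X,D)$ with these data are exactly the members of the families obtained by exploding these log maps; \cite[Section 7]{elc}, \cite{uts}.
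\end{itemize}

\begin{lemma}\label{residue}
Let $f:C\to(X,D)$ be a stable log map with our contact data, over a cell $S$. Evaluation on the exploded family is the explosion of a morphism $g:S\to E$, and $g^*\omega=0$.
\end{lemma}

\begin{proof}
Near the $k$th marked point $x_k$, the log curve $C$ is \'etale locally $S\times(\mathbb C,0)$, with coordinate $w$ on the second factor. The contact condition says that
\[f^*z=w^{d_k}v_0s_0\ ,\qquad f^*y_1=v_1s_1\ ,\qquad f^*y_2=v_2s_2\ ,\]
where the $s_j$ are sections of $M_S$, and the $v_j$ are units equal to $1$ along $w=0$. So restricting $f$ to the marked point gives a log morphism $g_k:S\to D_k$ with $g_k^*y_j=s_j$, whose explosion is $ev_k$. Set $g=(g_1,\dotsc,g_m)$.

As $w$ divides $v_j-1$, the logarithmic form $dv_j$ is zero along $w=0$. So (\ref{local}) gives
\begin{equation}\label{marked}
f^*\Omega=\Big(d_k\frac{dw}w+\frac{ds_0}{s_0}\Big)\wedge g_k^*\Res_{D_k}\Omega\qquad\text{along }w=0\ .
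\end{equation}

The projection $\pi:C\to S$ is log smooth, so there is an exact sequence of logarithmic cotangent bundles, \cite[Proposition 3.12]{KKato},
\[0\longrightarrow\pi^*\Omega^1_S\longrightarrow\Omega^1_C\longrightarrow\Omega^1_{C/S}\longrightarrow0\ .\]
On a fibre $C_s$, the line bundle $\Omega^1_{C/S}$ is $K(x_1+\dotsb+x_m)$, where $K$ is the dualising sheaf; \cite{FKato}. The exact sequence gives a map $\Omega^3_C\to\Omega^1_{C/S}\otimes\pi^*\Omega^2_S$, sending $\gamma\wedge\pi^*\beta$ to $[\gamma]\otimes\beta$ for a $1$--form $\gamma$ and a $2$--form $\beta$.

On $C_s$, the image of $f^*\Omega$ is a section of $K(x_1+\dotsb+x_m)$ with values in the fixed vector space $\Omega^2_S|_s$. By (\ref{marked}), its residue at $x_k$ is $d_kg_k^*\Res_{D_k}\Omega$. Its residues on the two branches of any node cancel. The residue theorem on the normalisation of $C_s$ now gives
\[g^*\omega=\sum_kd_k\,g_k^*\Res_{D_k}\Omega=0\]
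at every point $s$ of $S$.
\end{proof}

\subsection{The virtual class as a lagrangian cycle}

We use the following general properties of the virtual fundamental class.

\begin{itemize}
\item[(V1)] The stack $\mathcal M$ is compact, \cite{cem}, and is the zero locus of $\dbar$ on an embedded Kuranishi structure $\mathcal K$. The charts of $\mathcal K$ are finite quotients of families of stable curves, so $ev$ is defined on them. Each transition map is locally an isomorphism onto a submanifold cut out by real-valued functions. Any two choices of $\mathcal K$ are joined by a cobordism with charts of the same kind. See \cite[Theorem 7.3 and Corollary 7.5]{evc} and \cite[Definition 2.1]{vfc}.
\item[(V2)] A virtual fundamental class $[\mathcal M]$ is the zero locus of a transverse weighted branched perturbation of $\dbar$, and is a compact, oriented, weighted branched exploded orbifold. There are arbitrarily small such perturbations with rational weights; \cite[Section 4]{vfc}. For a Calabi--Yau 3-fold, the real dimension of $[\mathcal M]$ is $2m$; \cite[Theorem 1.2]{reg}, \cite[Theorem 6.8]{evc}.
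\item[(V3)] Let $\mathcal O$ be an open neighbourhood of the holomorphic curves in $\mathcal K$, or in a cobordism between two choices of $\mathcal K$. All sufficiently small perturbations give virtual classes which lie in $\mathcal O$ and are cobordant within $\mathcal O$. Refined forms can be integrated over these virtual classes and cobordisms, and Stokes' theorem holds. See \cite[Sections 4 and 5]{vfc}.
\end{itemize}

As in \cite{P}, a virtual class sufficiently close to $\mathcal M$ means one obtained from a sufficiently small perturbation, on any choice of $\mathcal K$.

\begin{prop}\label{image}
The set $\ex Z$ is isotropic. After replacing $E$ by a modification, $\ex Z$ is the inverse image of a closed algebraic subset $Z\subset E$ satisfying (\ref{bound}).
\end{prop}

\begin{proof}
Take an \'etale cover of $\mathcal M^{\log}$ by finitely many schemes of finite type, each with a chart for its log structure. Partition these schemes into finitely many smooth, connected, locally closed subvarieties on which the ghost sheaf is constant. With the induced log structures, these are cells. By (L), the explosions of the log maps over these cells contain exactly the curves we are considering.

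So Lemmas \ref{residue} and \ref{subdivision} give everything except that the constructible set $Z$ is closed. Pull the refinement $\expl E\to\ex E$ back along $ev$. The resulting refinement of $\mathcal M$ is compact, and maps continuously onto $Z$. A constructible set which is compact in the classical topology is Zariski closed.
\end{proof}

\begin{thm}\label{main}
There is exactly one lagrangian cycle $\eta\in\Lag(\ex E)\otimes\mathbb Q$ whose components lie in $ev(\mathcal M)$ and which has the following property. If $U$ is an open neighbourhood of $ev(\mathcal M)$ in any refinement of $\ex E$, then every virtual fundamental class $[\mathcal M]$ sufficiently close to $\mathcal M$ satisfies
\[\int_{[\mathcal M]}ev^*\theta=\int_\eta\theta\qquad\text{for all }\theta\in\rh^{2m}(U)\ .\]
\end{thm}

The refinement containing $U$ need not come from a subdivision into cones, and the required closeness does not depend on $\theta$.

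\begin{proof}
We first check that the left side is well defined. In each Kuranishi chart, $ev^{-1}U$ is open in a refinement. It contains the locus of holomorphic curves, which is closed and hence full. By Lemma \ref{tube}, $(ev^{-1}U)^\flat$ is an open neighbourhood of this locus. Real-valued functions are constant on fibres of the smooth part map, so the transition maps in (V1) identify such fibres. These neighbourhoods therefore agree on overlaps, and define an open neighbourhood of the holomorphic curves in $\mathcal K$. The same construction works in a cobordism. By (V3), all virtual classes sufficiently close to $\mathcal M$ define one and the same linear map
\[I_U:\rh^{2m}(U)\longrightarrow\mathbb R\ ,\qquad\theta\mapsto\int_{[\mathcal M]}ev^*\theta\ .\]
These maps are compatible with restriction to a smaller neighbourhood $U'$, because we may use a virtual class close enough for both $U$ and $U'$.

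Take $E$ and $Z$ from Proposition \ref{image}. By Lemma \ref{components}, the lagrangian subvarieties contained in $\ex Z$ are $\ex V_1,\dotsc,\ex V_n$. The maps $I_{\expl O}$, for open $O\supset Z$, define a linear functional $I$ on $\rh^{2m}(Z)$. By Proposition \ref{top}, there are unique real numbers $c_i$ such that $I$ is integration over
\[\eta:=\sum_ic_i\ex V_i\ .\]
In particular, no other cycle can have the stated property.

Now let $U$ be arbitrary. It is open in a common refinement of $\expl E$ and the given refinement of $\ex E$. Since $\ex Z$ is full in $\expl E$, Lemma \ref{tube} gives an open set $O\supset Z$ with $\expl O\subset U$. By (D2), a closed refined $2m$--form $\theta$ on $U$ restricts to a closed refined form on $\expl O$. So
\[I_U(\theta)=I_{\expl O}(\theta)=\int_\eta\theta\ .\]

It remains to see that each $c_i$ is rational. Use the box $\bar\Delta\times\bar\Delta$, the neighbourhood $O_i$, and the forms $\theta_{i,\phi}$ from (\ref{dual}). Fix a virtual class with rational weights which is close enough for $\expl O_i$. On the part of $[\mathcal M]$ lying over $\Delta\times\Delta$, let $p$ be $ev$ followed by the first projection. This map to $\Delta$ is proper, because $[\mathcal M]$ is compact and its image misses $\bar\Delta\times\partial\Delta$.

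On a stratum of $[\mathcal M]$ which is not a smooth manifold, $p$ factors through a manifold of dimension less than $2m$. So Sard's theorem shows that, for almost every $y\in\Delta$, the fibre $p^{-1}(y)$ is a finite set of regular points in the smooth strata. Its signed, weighted count $N(y)$ is rational. By (\ref{dual}) and the change of variables formula,
\[c_i\int_\Delta\phi=\int_{[\mathcal M]}ev^*\theta_{i,\phi}=\int_\Delta N\phi\]
for every compactly supported $\phi$. Hence $N=c_i$ almost everywhere, and $c_i\in\mathbb Q$.
\end{proof}

\begin{remark}
The algebraic version, \cite[Remark 5.9]{P}, does not need Section \ref{cohomology section}. The image $Z_0$ of $\mathcal M^{\log}$ in $\prod_kD_k$ is the image of $Z$. By Proposition \ref{image}, it has dimension at most $m$, and its $m$--dimensional components meet the interior and are lagrangian. These components are a basis of $A_m(Z_0)\otimes\mathbb Q$, so the virtual class of \cite{GS} also pushes forward to a unique rational lagrangian cycle on $Z_0$. Like \cite{P}, we make no claim that this cycle equals $\eta$.
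\end{remark}

\end{document}
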